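\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{fact}{Fact}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Ramsey numbers of hexagon versus\\ complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polarity graphs of projective planes give infinitely many exact Ramsey numbers for the quadrilateral. We obtain results of this kind for the hexagon, although its Tur\'an number is not known even asymptotically. We first prove that
\[
r(C_6,K_{s,n})\le n+sn^{1/3}+O(1)
\]
for every fixed $s\ge2$, which is tight up to the additive constant for infinitely many $n$. For $s=3$ we sharpen the bound and show that
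\[
r(C_6,K_{3,\,q^3+q^2-2q+1})=q^3+q^2+q+2
\]
whenever $q$ is a sufficiently large odd power of $2$. For books, we prove the corresponding statements when a fixed book, respectively a triangle, is forbidden along with the hexagon.
\end{abstract}

\section{Introduction}
Given graphs $F$ and $H$, the {\it Ramsey number} $r(F,H)$ is the least $N$ for which every $F$-free graph $G$ of order $N$ has a copy of $H$ in its complement $\overline G$. If $F$ is replaced by a family of graphs, then $G$ must avoid all of its members. The book $B_n$ is obtained from $K_{2,n}$ by joining the two vertices of the first part.

For a fixed even cycle versus a large star, book or $K_{s,n}$, the known sharp results concern the quadrilateral. Parsons \cite{Par} determined $r(C_4,K_{1,q^2})$ and $r(C_4,K_{1,q^2+1})$ for prime powers $q$. Faudree, Rousseau and Sheehan \cite{FRS78} confined $r(C_4,B_{q^2-q+1})$ to three consecutive values, and Li, Lin and Peng \cite{LLP} found $r(C_4,B_n)$ for infinitely many $n$. Exact values are also available when the length of the cycle grows with $n$, see \cite{ALPZ} for stars and \cite{DGM} for $K_{2,n}$. Faudree, Rousseau and Sheehan \cite{FRS91} remarked in 1991 that almost nothing was known about books versus a fixed even cycle of length at least six, and the remark is repeated in \cite{LLP}.

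One reason is that the Tur\'an problem is open for these cycles. If $C_4$ and $C_6$ are both forbidden, then a graph of order $N$ has at most $\frac12N^{4/3}+O(N)$ edges (Lam and Verstra\"ete \cite{LV}), and the polarity graphs of generalized quadrangles attain this bound (Lazebnik, Ustimenko and Woldar \cite{LUW}). For the hexagon alone these graphs are not extremal. F\"uredi, Naor and Verstra\"ete \cite{FNV} proved that
\[
0.5338N^{4/3}<\mathrm{ex}(N,C_6)<0.6272N^{4/3},
\]
the lower bound for infinitely many $N$ and the upper bound for all large $N$. By repeatedly choosing a vertex of minimum degree one gets, for fixed $s$ and large $n$,
\[
r(C_6,K_{s,n})\le n+1.255\,sn^{1/3}.
\]
No improvement of the Tur\'an bound can bring the coefficient obtained in this way below $1.067$.

In this paper we show that the polarity graphs are nevertheless optimal for the Ramsey problem. We begin with a general upper bound.

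\begin{theorem}\label{general}
For every fixed $s\ge2$ and all large $n$,
\[
r(C_6,K_{s,n})\le n+sn^{1/3}+22s.
\]
\end{theorem}

For $s=3$ we have the following sharper form.

\begin{theorem}\label{upper}
For all large integers $m$ and $1\le n\le m^3+m^2-2m+1$,
\[
r(C_6,K_{3,n})\le n+3m+1.
\]
\end{theorem}

\noindent
{\bf Remark.} As in \cite{FNV}, we count paths of length three and use the restricted way in which quadrilaterals can overlap in a hexagon-free graph. The count can drop by a constant factor only if some pairs of vertices share many neighbors. The new point is that such a pair also has many common non-neighbors, and that this outweighs the loss of paths. Theorem \ref{upper} requires the same comparison in the second-order term.

\medskip
The polarity graphs show that Theorem \ref{general} is tight up to the additive constant, and that Theorem \ref{upper} is attained.

\begin{theorem}\label{exact}
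Let $s\ge2$ be fixed, and let $q$ be a sufficiently large odd power of $2$. If $q^3\le n\le q^3+q^2-sq$, then $r(C_6,K_{s,n})\ge n+sn^{1/3}-s^2$. Moreover,
\[
r(C_6,K_{3,\,q^3+q^2-2q+1})=q^3+q^2+q+2.
\]
\end{theorem}

To our knowledge, this is the first infinite family of exact values of $r(C_{2k},K_{s,n})$ with $s$ and $k\ge3$ fixed. We do not settle the problem for $r(C_6,B_n)$ itself. The next result shows that the only obstacle to the analogue of Theorem \ref{general} is the presence of large books in the hexagon-free graph.

\begin{theorem}\label{book}
For every fixed $t\ge1$ and all large $n$,
\[
r(\{C_6,B_t\},B_n)\le n+2n^{1/3}+t+47,
\]
which is tight up to the additive constant for infinitely many $n$. If $q$ is a sufficiently large odd power of $2$, then
\[
r(\{C_3,C_6\},B_{q^3+q^2-q})=q^3+q^2+q+2.
\]
\end{theorem}

Theorems \ref{general} and \ref{exact} determine the best coefficient of $n^{1/3}$.

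\begin{corollary}
For every $s\ge2$, we have $\limsup_{n\to\infty}\big(r(C_6,K_{s,n})-n\big)/n^{1/3}=s$.
\end{corollary}

Our notation is as follows. For a vertex $v$ of a graph $G$, we write $N(v)$ for its neighborhood, $d(v)$ for its degree, and $N[v]=N(v)\cup\{v\}$. For a vertex set $S$, put $N[S]=\bigcup_{v\in S}N[v]$. The {\it codegree} of distinct vertices $u,v$ is $c(u,v)=|N(u)\cap N(v)|$. The number of edges is $e(G)$ and the maximum degree is $\Delta(G)$. If $G$ has $N$ vertices, then $K_{s,n}\nsubseteq\overline G$ if and only if $|N[S]|\ge N-n+1$ for every $s$-set $S$.

Section 2 contains the basic path count and the proof of Theorem \ref{general}. Section 3 is devoted to Theorem \ref{upper}. Theorems \ref{exact} and \ref{book} are proved in Section 4, and Section 5 lists what remains open.

\section{Proof of Theorem \ref{general}}
Throughout this section $G$ is a $C_6$-free graph. No neighborhood in $G$ contains a path on five vertices, so $N(v)$ spans at most $3d(v)/2$ edges by the Erd\H{o}s--Gallai theorem \cite{EG}. We record this as follows.

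\begin{fact}\label{tri}
For every vertex $v$, we have $\sum_{x\in N(v)}c(v,x)\le3d(v)$.
\end{fact}

Fix a vertex $v$. The {\it trace} of a vertex $y\notin N[v]$ is the set $N(y)\cap N(v)$.

\begin{fact}\label{trace}
If two distinct vertices outside $N[v]$ have intersecting traces, each of size at least two, then both traces are the same $2$-set.
\end{fact}
\pf Let $x$ lie in the traces of $y$ and $y'$. If the union of the traces has at least three elements, then there are distinct $x_1,x_2\ne x$ with $x_1$ in the trace of $y$ and $x_2$ in that of $y'$. Now $vx_1yxy'x_2$ is a hexagon. \eop

Hence $N(v)$ is partitioned into the distinct traces of size at least two and the remaining single vertices. We call these parts the {\it classes at $v$}. A class of size two is a {\it pair}, and its {\it multiplicity} is the number of vertices of which it is the trace. A class of size at least three is {\it large}; it is the trace of exactly one vertex. For $x\in N(v)$, define
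\[
\ell(v,x)=\begin{cases}
0,&\text{if $\{x\}$ is a class at $v$},\\
\mu/2,&\text{if $x$ lies in a pair of multiplicity $\mu$},\\
1-1/k,&\text{if $x$ lies in a large class of size $k$}.
\end{cases}
\]
Since $x$ has $d(x)-1-c(v,x)$ neighbors outside $N[v]$, we have
\begin{align}\label{h}
h(v,x):=\sum_{y\in N(x)\setminus N[v]}\frac1{c(v,y)}=d(x)-1-c(v,x)-\ell(v,x).
\end{align}

Call a path $vxyz$ {\it good} if $y\notin N[v]$ and $z\notin N[x]$. Let $Z(v)$ be the set of last vertices of good paths starting at $v$.

\begin{lemma}\label{paths}
For every vertex $v$,
\[
|Z(v)|\ge W(v):=\sum_{x\in N(v)}\ \sum_{y\in N(x)\setminus N[v]}\frac{h(x,y)}{c(v,y)}.
\]
\end{lemma}
\pf Give the good path $vxyz$ weight $1/(c(v,y)c(x,z))$. The total weight is $W(v)$, so it suffices to show that the paths ending at a given $z$ have total weight at most one. Let $vxyz$ and $vx'y'z$ be two of them. We have $x,x'\in N(v)$ and $y,y'\notin N(v)$, so they form a hexagon unless $x=x'$ or $y=y'$. It follows that all the good paths from $v$ to $z$ have the same $x$, or all have the same $y$. If there are $j$ of them, then $c(x,z)\ge j$ in the first case and $c(v,y)\ge j$ in the second. Thus each has weight at most $1/j$. \eop

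\begin{lemma}\label{count}
Let $G$ have $N\ge1$ vertices, and let $\delta\ge\rho\ge17$ be real numbers. Suppose that all degrees are at least $\delta$, and that $|N(u)\cup N(w)|\ge2\rho$ for all distinct $u,w$. Then

\medskip
(i) $N\ge\Delta(G)(\rho-1)(\rho-17)$;

(ii) $N\ge\delta\big(\frac{\delta+2\rho}3-4\big)(\rho-17)$.
\end{lemma}
\pf For $x\in N(v)$ put $a(v,x)=d(x)-\ell(v,x)$, and let $A(v)=\sum_{x\in N(v)}a(v,x)$. Clearly $a(v,x)\ge d(x)/2$. If $\{x,x'\}$ is a pair at $v$, then
\begin{align}\label{pair}
a(v,x)+a(v,x')\ge|N(x)\cup N(x')|\ge2\rho.
\end{align}
If $x$ is not in a pair of multiplicity at least two, then $a(v,x)\ge\rho-1$. In particular,
\begin{align}\label{A}
A(v)\ge(\rho-1)d(v).
\end{align}
We first show that every vertex $v$ satisfies
\begin{align}\label{NA}
N\ge(\rho-17)A(v).
\end{align}

For $x\in N(v)$, let $Y_x$ be obtained from $N(x)\setminus N[v]$ by removing each vertex which forms a pair at $x$ with a vertex of $N[v]$. At most $1+c(v,x)$ vertices are removed.

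Suppose that $y\in Y_x$ lies in a pair $\{y,y'\}$ at $x$ of multiplicity at least two, so that $y'\in Y_x$. If $v$ and $y$ had a common neighbor $x'\ne x$, we could choose a common neighbor $w\ne x'$ of $y$ and $y'$ outside $N[x]$, and $vxy'wyx'$ would be a hexagon. Thus $c(v,y)=1$, and likewise $c(v,y')=1$. Applying (\ref{pair}) to these pairs, and $a(x,y)\ge\rho-1$ to the other vertices of $Y_x$, we obtain
\[
\sum_{y\in Y_x}\frac{a(x,y)}{c(v,y)}\ge(\rho-1)\sum_{y\in Y_x}\frac1{c(v,y)}\ge(\rho-1)\big(a(v,x)-2-2c(v,x)\big).
\]
By (\ref{h}) and Fact \ref{tri}, replacing $a(x,y)$ by $h(x,y)$ decreases the left side by at most $4d(x)\le8a(v,x)$. We sum over $x$ and use Lemma \ref{paths}, Fact \ref{tri} and (\ref{A}) to get
\[
N\ge W(v)\ge(\rho-1)\big(A(v)-8d(v)\big)-8A(v)\ge(\rho-17)A(v).
\]
This proves (\ref{NA}), and (i) follows from (\ref{A}).

For (ii), call an ordered edge $(x,y)$ {\it heavy} if $y$ lies in a pair at $x$ of multiplicity at least $9$. Suppose that $(x,y)$ and $(y,x)$ are both heavy, with pairs $\{y,y'\}$ at $x$ and $\{x,x'\}$ at $y$. Choose a common neighbor $w\ne x'$ of $y,y'$ outside $N[x]$, and a common neighbor $u\ne y'$ of $x,x'$ outside $N[y]$. Then $xy'wyx'u$ is a hexagon unless $x'=y'$. Hence $(y,x')$ is an ordered edge with $c(y,x')\ge9$. It determines $(x,y)$, because $x$ is the other member of the class of $x'$ at $y$.

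By Fact \ref{tri}, at most $2e(G)/3$ ordered edges have codegree at least $9$. So at most $e(G)/3$ edges are heavy in both directions, and the number of heavy ordered edges is at most $\frac43e(G)=\frac23\sum_vd(v)$. Choose $v$ such that $(v,x)$ is heavy for at most $\frac23d(v)$ vertices $x$. Every other $x\in N(v)$ has $a(v,x)\ge\delta-4$. Together with (\ref{pair}) this gives $A(v)\ge d(v)\big(\frac{\delta+2\rho}3-4\big)$, and (ii) follows from (\ref{NA}). \eop

\begin{lemma}\label{sets}
Let $j\in\{2,3\}$ and $D\ge148$. Suppose that $G$ has $N\ge3$ vertices and that $|N[S]|\ge j(D+1)$ for every $j$-set $S$. Then $N\ge(D-20)^3$. If $j=3$ and $N\le D^3+O(D^2)$, then also $\Delta(G)\le D+O(1)$.
\end{lemma}
\pf The neighborhoods of any $j$ vertices cover at least $jD$ vertices. If $j=2$, then at most one vertex has degree below $D$. We delete a vertex of minimum degree and apply Lemma \ref{count} (i) with $\delta=\rho=D-1$.

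Let $j=3$. Obtain $G'$ by deleting three vertices of smallest degrees $d_1\le d_2\le d_3$, and note that $d_3\ge D$. Put $z=\min\{(d_3-D)/2,\,D/4\}$. For distinct $u,w\in V(G')$, their neighborhoods in $G$ satisfy
\[
|N(u)\cup N(w)|\ge\max\{3D-d_3,\,d_3\}\ge2(D-z).
\]
So Lemma \ref{count} applies to $G'$ with $\delta=D+2z-3$ and $\rho=D-z-3$. As $D-37-2z\ge D/4$, part (ii) yields
\begin{align*}
N&\ge(D-7)\big((D-3)(D-20)+z(D-37-2z)\big)\\
&\ge(D-20)^3+zD(D-7)/4.
\end{align*}
This proves the first assertion. If $N\le D^3+O(D^2)$, then $z=O(1)$, and part (i) gives $\Delta(G)\le\Delta(G')+3\le D+O(1)$. \eop

\noindent\textbf{Proof of Theorem \ref{general}.}
Let $G$ have $N=\lfloor n+sn^{1/3}+22s\rfloor$ vertices, and put $D=n^{1/3}+21$. For large $n$ we have $N<(D-20)^3$. Write $s=j_1+\dots+j_k$ with each $j_i\in\{2,3\}$. For $i=1,\dots,k$ in turn, use Lemma \ref{sets} to choose a $j_i$-set $S_i$ whose closed neighborhood in the current graph has fewer than $j_i(D+1)$ vertices, and delete that closed neighborhood. At most $\lfloor s(D+1)\rfloor=N-n$ vertices are deleted in all. Any $n$ remaining vertices form a $K_{s,n}$ in $\overline G$ with $S_1\cup\dots\cup S_k$. \hfill$\Box$

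\section{Proof of Theorem \ref{upper}}
We need two more lemmas. The first deals with regular graphs by the eigenvalue method of Hoffman and Singleton \cite{HS}.

\begin{lemma}\label{moore}
For $m\ge2$, an $(m+1)$-regular graph with no $C_3$, $C_4$ or $C_6$ has more than $m^3+m^2+m+2$ vertices.
\end{lemma}
\pf The $(m+1)m^2$ paths of length three starting at a vertex $v$ have distinct ends, none of them in $N[v]$. So there are at least $m^3+m^2+m+2$ vertices. Suppose that equality holds, and let $M$ be the adjacency matrix and $J$ the all-one matrix. The paths of length three are counted by $M^3-(2m+1)M$, whence $M^3-2mM+I=J$. The polynomial $X^3-2mX+1$ is irreducible over $\mathbb Q$. Therefore the characteristic polynomial of $M$ is $X-(m+1)$ times a power of this cubic. The roots of the cubic sum to zero, so $M$ has trace $m+1$, which is absurd. \eop

The second lemma evaluates the path count up to an error $O(m)$. Put $\ep(v)=d(v)-m-1$. For an edge $vx$, let $\tau(v,x)=1$ if it lies in a triangle, and $\tau(v,x)=0$ otherwise. Define
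\[
\gamma(v)=\sum_{x\in N(v)}\Big(\ep(x)-c(v,x)-\ell(v,x)+\tfrac12\tau(v,x)\Big).
\]

\begin{lemma}\label{second}
Let $G$ be a $C_6$-free graph on at most $m^3+m^2+m+2$ vertices in which all codegrees and all $|\ep(v)|$ are at most $C$. Then every vertex $v$ satisfies
\[
m^2\ep(v)+m\gamma(v)+\sum_{x\in N(v)}\gamma(x)\le O(m),
\]
where the implied constant depends only on $C$.
\end{lemma}
\pf All class sizes and multiplicities are $O(1)$. For an ordered edge $(x,y)$ put $g(x,y)=h(x,y)-m$. By (\ref{h}),
\[
g(x,y)=\ep(y)-c(x,y)-\ell(x,y)=O(1).
\]
For $x\in N(v)$, let $X_x$ be the set of $y\in N(x)$ such that $y\in N[v]$ or $c(v,y)\ge2$. Fact \ref{trace} gives $|X_x|=O(1)$. Hence
\begin{align}\label{W}
\nonumber W(v)&=m\sum_{x\in N(v)}h(v,x)+\sum_{x\in N(v)}\ \sum_{y\in N(x)\setminus N[v]}\frac{g(x,y)}{c(v,y)}\\
&=m^2d(v)+m\sum_{x\in N(v)}g(v,x)+\sum_{x\in N(v)}\sum_{y\in N(x)}g(x,y)+O(m).
\end{align}

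We next find vertices outside $Z(v)$. Consider the paths $vxy$ with $y\in N(x)\setminus X_x$ in which $vx$ or $xy$ lies in a triangle. They have distinct ends, since $c(v,y)=1$. Suppose that such an end $y$ is the last vertex of a good path $vx_1y_1y$. Then $x_1\ne x$ because $y\notin N[x_1]$, so $vxyy_1x_1$ is a pentagon. The third vertex of a triangle on $vx$ or $xy$ lies on this pentagon, or else there is a hexagon. As $vy$ is not an edge, $x$ is adjacent to $y_1$ or to $x_1$.

If $x$ is adjacent to $y_1$, then $y_1\in X_x$, and $y$ is a common neighbor of $x$ and $y_1$. Otherwise $x_1\in X_x$ and $y_1\notin N[x]$, so $y$ is in the class of $x_1$ at $x$. In both cases there are $O(1)$ possibilities for $y$ once $x$ is given. Therefore the number of vertices outside $Z(v)$ is at least
\[
\frac12\sum_{x\in N(v)}\sum_{y\in N(x)}\big(\tau(v,x)+\tau(x,y)\big)-O(m).
\]
Adding this to (\ref{W}) and applying Lemma \ref{paths}, we get
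\[
|V(G)|\ge m^3+m^2+m^2\ep(v)+m\gamma(v)+\sum_{x\in N(v)}\gamma(x)-O(m),
\]
and the lemma follows. \eop

\noindent
{\bf Assumption:} \ Let $m$ be large, and let $G$ be a $C_6$-free graph such that $3\le|V(G)|\le m^3+m^2+m+2$ and
\begin{align}\label{ass}
|N[S]|\ge3m+2\quad\text{for every $3$-set $S$}.
\end{align}

The claims below concern this graph $G$, and their implied constants are absolute. Let $E=\max_v\ep(v)$, and let $Q$ be the set of vertices $v$ with $\ep(v)=E$.

\begin{claim}\label{bounded}
All codegrees and all $|\ep(v)|$ are $O(1)$.
\end{claim}
\pf Lemma \ref{sets} with $D=m-1/3$ gives $\Delta(G)\le m+O(1)$. For distinct $u,v,w$, inequality (\ref{ass}) implies $d(u)+d(v)+d(w)+3-c(u,v)\ge3m+2$. The claim follows. \eop

Given a vertex $v$, we define, for $x\in N(v)$ and for a class $K$ at $v$,
\[
p(x)=\ep(x)-c(v,x)+\tfrac12\ep(v),\qquad
b(K)=\sum_{x\in K}\Big(p(x)-\ell(v,x)+\tfrac12\tau(v,x)\Big).
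\]
Both $|K|$ and $|b(K)|$ are $O(1)$. Let $\beta(v)$ be the sum of $b(K)$ over the classes at $v$. Then $\beta(v)=\gamma(v)+\frac m2\ep(v)+O(1)$, and Lemma \ref{second} becomes
\begin{align}\label{star}
m\beta(v)+\sum_{x\in N(v)}\Big(\beta(x)+\frac m2\big(\ep(v)-\ep(x)\big)\Big)\le O(m).
\end{align}

\begin{claim}\label{triples}
The following hold at every vertex $v$.

1. If distinct $x,x'\in N(v)$ have $\mu$ common neighbors outside $N[v]$, then $p(x)+p(x')\ge\mu$.

2. If $x,x',x''$ are distinct vertices of a large class, then $\ep(x)+\ep(x')+\ep(x'')\ge0$.

3. If a large class $K$ is the trace of $w$, and $x\in K$, then $\ep(v)+\ep(w)+\ep(x)\ge|K|-1$.
\end{claim}
\pf We apply (\ref{ass}) to three sets. For Part 1,
\[
|N[\{v,x,x'\}]|=d(v)+d(x)+d(x')-1-c(v,x)-c(v,x')-\mu.
\]
For Part 2, the three vertices have two common neighbors, so
\[
|N[\{x,x',x''\}]|\le d(x)+d(x')+d(x'')-1.
\]
For Part 3, the set $N[v]\cup N[w]$ has $d(v)+d(w)+2-|K|$ vertices, and $N[x]$ adds at most $d(x)-2$ more. \eop

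Call a class at $v$ {\it ordinary} if $p\ge0$ on it. By Part 1 of Claim \ref{triples}, at most one class at $v$ is not ordinary. For a class $K$ at $v$ and $i\in\{0,1\}$, let $K_i=\{x\in K:\tau(v,x)=i\}$. Note that $p(x)=\ep(x)+\ep(v)/2$ for $x\in K_0$.

\begin{claim}\label{classes}
Let $K$ be an ordinary class.

1. If $|K|\le2$, then $b(K)\ge|K_1|/2$.

2. If $K$ is large, then $b(K)\ge1-|K_0|/2$.

3. If $K$ is large and $\sum_{x\in K_0}p(x)\ge|K_0|$, then $b(K)\ge1/2$.
\end{claim}
\pf Part 1 is clear for a single vertex, and follows from Part 1 of Claim \ref{triples} for a pair. If $K$ is large, then
\[
b(K)=\sum_{x\in K}p(x)+|K_1|/2-|K|+1,
\]
and $p(x)+p(x')\ge1$ for distinct $x,x'\in K$. So $p$ has average at least $1/2$ on every subset of $K$ with at least two elements. Taking $K$ itself gives Part 2. Since $p\ge0$ on $K$, we also have $\sum_{x\in K_1}p(x)\ge(|K_1|-1)/2$, whatever the size of $K_1$. This gives Part 3. \eop

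\begin{claim}\label{negative}
Let $K$ be an ordinary class at $v$ with $b(K)<0$. Then $\ep(v)\le1$. If moreover $E=1$, then $v\in Q$, $|K|=3$, $K\cap Q=\emptyset$ and $b(K)=-1/2$.
\end{claim}
\pf By Claim \ref{classes}, $|K_0|\ge3$ and $p$ has average less than $1$ on $K_0$. By Part 2 of Claim \ref{triples}, the average of $\ep$ on $K_0$ is nonnegative. Hence $\ep(v)\le1$.

Let $E=1$. Part 3 of Claim \ref{triples} gives $\ep(v)+\ep(x)\ge|K|-2\ge1$ for all $x\in K$, so $\ep$ takes only the values $0$ and $1$ on $K\cup\{v\}$. Some $x\in K_0$ has $p(x)<1$, and thus $\ep(x)=0$. This forces $\ep(v)=1$ and $|K|=3$. Now $K=K_0$ and $b(K)=\sum_{x\in K}\ep(x)-1/2$, which is negative only if $\ep$ vanishes on $K$. \eop

For $v\in Q$, let $f(v)$ be the number of neighbors of $v$ outside $Q$.

\begin{claim}\label{closed}
If $E\ge1$, then $f(v)=O(1)$ and $\beta(v)\le O(1)$ for every $v\in Q$.
\end{claim}
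\pf We distinguish two cases.

\medskip
{\bf Case 1} \; $E\ge2$.

\medskip
Claim \ref{negative} gives $\beta(x)\ge-O(1)$ for $x\in Q$. By Claim \ref{classes}, every ordinary class has $b(K)\ge(1-|K|)/2$. As classes have bounded size, there is an absolute constant $\eta>0$ such that $\beta(x)\ge-m/2+\eta m-O(1)$ for every vertex $x$. For $v\in Q$ and $x\notin Q$ we have $\ep(v)-\ep(x)\ge1$. Thus (\ref{star}) yields
\[
m\beta(v)+\eta mf(v)\le O(m),
\]
and both assertions follow.

\medskip
{\bf Case 2} \; $E=1$.

\medskip
Claim \ref{negative} gives $\beta(x)\ge-O(1)$ for $x\notin Q$, and $\beta(x)\ge-f(x)/6-O(1)$ for $x\in Q$. Let $F$ be the maximum of $f$ on $Q$. Applying (\ref{star}) at a vertex where it is attained, we get
\[
-\frac{mF}6+\frac{mF}2-\frac{(m+2)F}6\le O(m).
\]
Hence $F=O(1)$. Consequently $\beta(x)\ge-O(1)$ for all $x$, and (\ref{star}) gives $\beta(v)\le O(1)$ for all $v\in Q$. \eop

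\noindent\textbf{Proof of Theorem \ref{upper}.}
Suppose that $G$ is a $C_6$-free graph on $n+3m+1$ vertices with $K_{3,n}\nsubseteq\overline G$. Then $G$ satisfies the Assumption.

First let $E\le0$. For distinct $x,x'\in N(v)$, Part 1 of Claim \ref{triples} reads
\[
\ep(v)+\ep(x)+\ep(x')\ge c(v,x)+c(v,x')+\mu,
\]
so all six terms vanish. Thus $G$ is $(m+1)$-regular and has no $C_3$ or $C_4$, contrary to Lemma \ref{moore}.

Now let $E\ge1$ and $v\in Q$. By Claim \ref{closed}, all but $O(1)$ classes at $v$ are ordinary and contained in $Q$. Let $K$ be such a class, so that $p=3E/2$ on $K_0$. Call $K$ {\it tight} if it is a pair of multiplicity at least $3$ with $K_1=\emptyset$. By Claim \ref{classes}, a tight class has $b(K)\ge0$.

If $K$ is not tight, then $b(K)\ge1/2$. Indeed, this follows from Claim \ref{classes} if $K$ is large or $K_1\ne\emptyset$. Otherwise $K$ is a single vertex and $b(K)=3E/2$, or $K$ is a pair of multiplicity at most $2$ and $b(K)\ge3E-2$. Since $\beta(v)\le O(1)$, we conclude that all but $O(1)$ neighbors of $v$ lie in tight classes at $v$.

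Suppose that $\{x,x'\}$ is a tight class at $v$. Then $x$ and $x'$ are non-adjacent and have at least four common neighbors, one of which is $v$. So $v$ lies in a large class at $x$, and not in a tight one. Hence the number of ordered edges $(v,x)$ with $v\in Q$ and $x$ in a tight class at $v$ is at most the number of edges inside $Q$. That is,
\[
|Q|\big(m-O(1)\big)\le\tfrac12|Q|\big(m+O(1)\big),
\]
which is false for large $m$. \hfill$\Box$

\section{Proofs of Theorem \ref{exact} and Theorem \ref{book}}
We first describe the graph of \cite{LUW}. A generalized quadrangle of order $q$ has $q^3+q^2+q+1$ points and as many lines, and its incidence graph is $(q+1)$-regular of girth $8$. A {\it polarity} $\pi$ is an automorphism of order two of the incidence graph which exchanges points and lines. A point $x$ is {\it absolute} if it lies on $\pi(x)$. Tits \cite{Tits} showed that the symplectic quadrangle of order $q$ has a polarity when $q$ is an odd power of $2$. There are then exactly $q^2+1$ absolute points, see \cite[Section 1.8]{PT}.

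Let $\Gamma_q$ be the graph on the points in which distinct $x,y$ are adjacent if $x$ lies on $\pi(y)$. Absolute vertices have degree $q$, and all others have degree $q+1$. The following properties are well known, and we include the short proof.

\begin{lemma}\label{polarity}
The graph $\Gamma_q$ has no $C_3$, $C_4$ or $C_6$. Any two absolute vertices are at distance at least three.
\end{lemma}
\pf Add a loop at each absolute vertex. A walk $v_0v_1v_2\cdots$ with $v_{i+1}\ne v_{i-1}$ for all $i$ gives a non-backtracking walk $v_0,\pi(v_1),v_2,\dots$ in the incidence graph. Since the girth is $8$, at most one such walk of length $1$ or $3$ has given first and last vertices. A triangle, a quadrilateral or a hexagon would give two. So would adjacent absolute vertices $x,y$, namely $xy$ and $xxyy$. So would absolute vertices $x,y$ with a common neighbor $u$, namely $xxuy$ and $xuyy$. \eop

\subsection{Proof of Theorem \ref{exact}}
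Let $q^3\le n\le q^3+q^2-sq$ and $N=n+sq-s(s-2)-1$. For $q\ge s$ we have $q^3+q\le N\le q^3+q^2$. So we can delete absolute vertices from $\Gamma_q$ to obtain a graph $H$ on $N$ vertices. By Lemma \ref{polarity}, $H$ has minimum degree at least $q$, and the closed neighborhoods of two distinct vertices share at most two vertices. Hence every $s$-set $S$ in $H$ satisfies
\[
|N[S]|\ge s(q+1)-2\binom s2=N-n+1.
\]
Thus $K_{s,n}\nsubseteq\overline H$. Since $n^{1/3}\le q+1$, we get $r(C_6,K_{s,n})\ge N+1\ge n+sn^{1/3}-s^2$.

For the exact value we use the whole of $\Gamma_q$.

\begin{claim}\label{lower}
Every $3$-set $S$ in $\Gamma_q$ satisfies $|N[S]|\ge3q+1$.
\end{claim}
\pf Let $S$ contain $a$ absolute vertices. If $S$ spans two edges, then $a\le1$ and $|N[S]|=3q+2-a$.

If $S=\{u,v,w\}$ spans only the edge $uv$, then $a\le2$ and
\[
|N[S]|=3q+4-a-c(u,w)-c(v,w).
\]
Both codegrees are at most one. When $a=2$, one of them is zero, because $w$ and one of $u,v$ are absolute.

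If $S$ is independent, then at most $3-\binom a2$ of its pairs have a common neighbor. So $|N[S]|\ge3q+3-a+\binom a2\ge3q+2$. \eop

By Claim \ref{lower}, any three vertices of $\Gamma_q$ have at most $q^3+q^2-2q$ common non-neighbors. Hence $r(C_6,K_{3,\,q^3+q^2-2q+1})\ge q^3+q^2+q+2$. Theorem \ref{upper} with $m=q$ gives the reverse inequality. \hfill$\Box$

\subsection{Proof of Theorem \ref{book}}
Let $G$ be a graph on $N$ vertices with no $C_6$ and no $B_t$ such that $B_n\nsubseteq\overline G$. Put $U=N-n-1$. Then
\begin{align}\label{ore}
|N(u)\cup N(w)|\ge U\quad\text{for all distinct non-adjacent $u,w$}.
\end{align}
The vertices of degree less than $U/2$ form a clique, so there are at most five of them. Delete them to obtain $G'$. Adjacent vertices have codegree at most $t-1$, so Lemma \ref{count} applies to $G'$ with $\delta=\rho=(U-t-9)/2$, provided that $\rho\ge17$. It gives
\begin{align}\label{bk}
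N\ge\Delta(G')(\rho-1)(\rho-17)\ge(\rho-17)^3.
\end{align}
If $N=\lceil n+2n^{1/3}\rceil+t+46$, then $\rho\ge n^{1/3}+18$, and (\ref{bk}) fails for large $n$. This proves the upper bound. The graph $H$ of Section 4.1 with $s=2$ shows that it is tight up to the additive constant, since $H$ is triangle-free and $K_{2,n}\subseteq B_n$.

Now let $t=1$ and $n=q^3+q^2-q$. By Lemma \ref{polarity}, non-adjacent vertices $u,w$ of $\Gamma_q$ satisfy $|N(u)\cup N(w)|\ge2q$. So they have at most $n-1$ common non-neighbors, which gives the lower bound.

For the upper bound, suppose that $G$ as above has $N=q^3+q^2+q+2$ vertices, so that $U=2q+1$. From (\ref{bk}) we get $\Delta(G)\le q+O(1)$. By (\ref{ore}) and the absence of triangles, all degrees are $q+O(1)$ and all codegrees are $O(1)$. We use the notation of Lemma \ref{second} with $m=q$. Distinct $x,x'\in N(v)$ are non-adjacent, so (\ref{ore}) gives
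\begin{align}\label{last}
\ep(x)+\ep(x')\ge c(x,x')-1\ge0.
\end{align}
Thus $\ep\ge0$ on all classes at $v$ with at most one exception. For each such class $K$ we have $\sum_{x\in K}(\ep(x)-\ell(v,x))\ge0$. This is immediate from (\ref{last}) when $|K|\le2$, and in a large class (\ref{last}) allows at most one vertex with $\ep(x)=0$.

Hence $\gamma(v)\ge-O(1)$ for all $v$, and Lemma \ref{second} yields $\ep(v)\le0$ for all $v$ when $q$ is large. By (\ref{last}), $G$ is then $(q+1)$-regular and has no $C_4$. This contradicts Lemma \ref{moore}. \hfill$\Box$

\section{Concluding remarks}
For books with no further restriction, Theorem \ref{exact} and the Tur\'an bound of \cite{FNV} give
\[
2\le\limsup_{n\to\infty}\frac{r(C_6,B_n)-n}{n^{1/3}}\le2.51.
\]
Our argument does not close this gap. Two adjacent vertices of $G$ may share many neighbors without being the spine of a book in $\overline G$. For stars, neither adjacent nor non-adjacent pairs are controlled.

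\begin{problem}
Is it true that $r(C_6,B_n)\le n+(2+o(1))n^{1/3}$ and $r(C_6,K_{1,n})\le n+(1+o(1))n^{1/3}$?
\end{problem}

The lower bounds need a generalized quadrangle with a polarity, and these are known only when the order is an odd power of $2$. We therefore do not know whether the upper limit in Corollary 1 is a limit. We have also made no attempt to find the least $q$ from which the two exact formulas hold.

\end{document}
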